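\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\Vol}{\mathrm{Vol}}
\title{Regularity of optimal maps on the sphere:\\
A short proof by a rotating frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Loeper's regularity theorem for optimal
transport on the round sphere, for the quadratic cost and for the
reflector antenna, with the original hypotheses and H\"older exponent.
Writing the energy of a path in a rotating frame shows that
$|p|^2-d^2(z,\exp_xp)$ is a maximum of convex quadratic polynomials in
$p$. This identity replaces both the computation of the cost-sectional
curvature and the passage from local to global supporting functions.
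The $C^1$, $C^{1,\beta}$ and $C^2$ estimates are then proved directly on
the sphere.
\end{abstract}

\section{Introduction}

\subsection{Optimal transport on the round sphere}
Let $\Sn\subset\R^{n+1}$, $n\ge1$, be the unit sphere, $d$ its geodesic
distance, and $c=d^2/2$. Given probability measures $\mu_0,\mu_1$ on
$\Sn$, Monge's problem is to minimize $\int c(x,T(x))\,d\mu_0$ among maps
with $T_\#\mu_0=\mu_1$. Its solutions come from potentials \cite{Mc}.
A function $\phi:\Sn\to\R$ is \emph{$c$-convex} if
\begin{equation}\label{cconvex}
\phi(x)=\sup_{y\in\Sn}\{-c(x,y)-\psi(y)\}
\end{equation}
for some function $\psi$. Such a $\phi$ is Lipschitz, and by compactness
its \emph{contact sets}
\[
G_\phi(x)=\{y:\ \phi+c(\cdot,y)\text{ attains its minimum over }\Sn
\text{ at }x\}
\]
are nonempty. We write $G_{\phi\#}\mu_0=\mu_1$ if $T_\#\mu_0=\mu_1$ for
a Borel map $T$ such that $T(x)\in G_\phi(x)$ for $\mu_0$-a.e.\ $x$.
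This map is then optimal.

The regularity of $\phi$ was established by Loeper \cite{L2}. He computed
the curvature tensor of Ma, Trudinger and Wang and checked its sign by
trigonometric inequalities. A saddle point argument then showed that local
supporting functions are global. Finally he localized the problem in
order to quote the Euclidean estimates of \cite{L1,MTW}.

Kim and McCann \cite{KM1} gave a self-contained and simpler account of the
H\"older estimate, in which the global support property is deduced from
the curvature condition by a differential inequality. The curvature of
the sphere was computed again, with stronger or more general conclusions,
in \cite{KM2,FR,vN,DR}. Liu \cite{Liu} found the optimal H\"older exponent
for $L^p$ densities, and a geometric derivation of the $C^2$ estimate
appears in \cite{BLMR}. The recent preprints \cite{O1,O2} obtain global
support on any compact manifold that satisfies the weak curvature
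condition, and H\"older continuity when both densities are bounded above
and below. On the sphere, all these approaches start from the sign of a
tensor of order four. Here we first prove a global convexity property,
without differentiating the distance, and read the sign of the tensor
from its proof.

\paragraph{The reflector antenna problem}
Designing a mirror that reflects a point source into a prescribed far
field is a transport problem on the sphere with cost $-\log|x-y|$
\cite{GO,W}; see \cite{GW} for classical solutions. Loeper's theorem
covers this cost, and so does our proof.

\paragraph{Organization of the paper}
Section 2 states the results and Section 3 fixes notation. The rotating
frame identity is in Section 4. Section 5 proves the regularity theorem,
and Section 6 treats the antenna.

\section{Results}

Theorems \ref{main} and \ref{antenna} are the regularity results of
\cite{L2}, where the dimension of the sphere is called $n-1$. The
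simplification comes from Lemma \ref{frame}, which yields Theorems
\ref{convex} and \ref{As} in a few lines each. Rotating frames are
classical in mechanics, but we have not found this use of them in the
literature.

The other steps are streamlined versions of known arguments, credited
where they occur and proved in full. They need no localization of the
transport problem and no cut-off function. No regularity theorem for
optimal transport is quoted: beyond elementary geometry, we use only
linear elliptic theory and the Evans--Krylov estimate \cite{GT}.

\subsection{The quadratic cost}
Let $c=d^2/2$ and $T_x=x^\perp$. The first statement is known as a
consequence of the curvature computation of \cite{KM2}; see also
\cite{FKM}.

\begin{theo}\label{convex}
If $\phi$ is $c$-convex and $y\in\Sn$, then
$q\mapsto\phi(\exp_yq)+|q|^2/2$ is convex on $T_y$. In particular, the
sublevel sets of $\phi+c(\cdot,y)$ are connected.
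\end{theo}

The second is condition {\bf As} of \cite{L2}, with an explicit constant.
The cost-sectional curvature $\Sc$ is defined in \eqref{defS}.

\begin{theo}\label{As}
For $p\in T_x$ with $|p|<\pi$ and orthonormal $\xi,e\in T_x$, we have
$\Sc_p(\xi,e)\ge2/3$.
\end{theo}

The main theorem involves the growth condition
\begin{equation}\label{growth}
\mu_0(B_\eta(x))\le f(\eta)\,\eta^{n-1}
\qquad\text{for all }x\in\Sn,\ \eta>0.
\end{equation}

\begin{theo}\label{main}
Let $\mu_0,\mu_1$ be probability measures on $\Sn$, with
$\mu_1\ge m\Vol$ for some $m>0$. Let $\phi$ be $c$-convex with
$G_{\phi\#}\mu_0=\mu_1$.
\begin{enumerate}
\item If \eqref{growth} holds and $f(\eta)\to0$ as $\eta\to0$, then
$\phi\in C^1(\Sn)$, and $\nabla\phi$ has a modulus of continuity
depending only on $n,m,f$.
\item If \eqref{growth} holds with $f(\eta)=C\eta^\alpha$,
$0<\alpha\le1$, then $\phi\in C^{1,\beta}(\Sn)$ with
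$\beta=\alpha/(4n-2+\alpha)$.
\item If $\mu_0,\mu_1$ have positive $C^{1,1}$ densities, then
$\phi\in C^{3,\alpha}(\Sn)$ for all $\alpha\in[0,1)$. If these densities
are $C^\infty$, so is $\phi$.
\end{enumerate}
\end{theo}

The hypotheses of points 1 and 2 are Loeper's conditions {\bf B(n)} and
{\bf A(n,p)}, with $\alpha=1-n/p$.

\subsection{The reflector antenna}

\begin{theo}\label{antenna}
Theorem \ref{main} remains true for the cost $-\log|x-y|$.
\end{theo}

\section{Cost-sectional curvature and contact sets: notation}

The map $y\mapsto-\nabla_xc(x,y)$ is a diffeomorphism from
$\Sn\setminus\{-x\}$ onto an open set $U_x\subset T_x$. Its inverse is
the \emph{$c$-exponential} $Y_x$. For the quadratic cost, $Y_x=\exp_x$
and $U_x=\{|p|<\pi\}$. Given the base point $x$, we set, for $p\in U_x$,
\[
g_z(p)=c(x,Y_x(p))-c(z,Y_x(p)),\qquad
H(p)=(\nabla^2_{xx}c)(x,Y_x(p)).
\]
We write $\partial_e$ for differentiation in $p$ along a vector $e$.
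The \emph{cost-sectional curvature} \cite{MTW,L1} is
\begin{equation}\label{defS}
\Sc_p(\xi,e)=-\partial_e^2H(p)(\xi,\xi).
\end{equation}
For $z=\exp_x(s\xi)$ with $|\xi|=1$, Taylor's formula gives
$g_z(p)=s\,p\cdot\xi-\frac{s^2}2H(p)(\xi,\xi)+O(s^3)$, in $C^2$ on
compact subsets of $U_x$. Hence, for $|e|=1$,
\begin{equation}\label{taylor}
\partial_eg_z(p)=s\,e\cdot\xi+O(s^2),\qquad
\partial_e^2g_z(p)=\frac{s^2}2\Sc_p(\xi,e)+O(s^3).
\end{equation}

We shall use two immediate consequences of the definition of $G_\phi$.
If $y\in G_\phi(x)$ and $y'\in G_\phi(x')$, then
\begin{equation}\label{monotone}
c(x,y)+c(x',y')\le c(x',y)+c(x,y').
\end{equation}
If $G_{\phi\#}\mu_0=\mu_1$ and $E,F$ are Borel sets, then
\begin{equation}\label{mass}
G_\phi(z)\cap F=\emptyset\ \text{ for all }z\notin E
\quad\Longrightarrow\quad\mu_1(F)\le\mu_0(E).
\end{equation}

\section{Connectedness of sublevel sets: Proof of Theorem \ref{convex}}

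Fix $x\in\Sn$. For $p\in T_x$, define a skew-symmetric operator on
$\R^{n+1}$ by
\[
A_pu=(x\cdot u)\,p-(p\cdot u)\,x.
\]
It depends linearly on $p$ and generates rotations in the plane of $x$
and $p$, with $e^{tA_p}x=\exp_x(tp)$. We extend $g_z$ to all of $T_x$ by
the formula $g_z(p)=\frac12|p|^2-\frac12d^2(z,\exp_xp)$.

\begin{lemma}\label{frame}
For all $z\in\Sn$ and $p\in T_x$,
\[
g_z(p)=\max_wQ_w(p),\qquad
Q_w(p)=\frac12|p|^2-\frac12\int_0^1|\dot w+A_pw|^2\,dt,
\]
where $w$ ranges over the smooth paths in $\Sn$ from $z$ to $x$.
Each $Q_w$ is convex, and therefore $g_z$ is convex.
\end{lemma}

\begin{proof}
The substitution $\gamma(t)=e^{tA_p}w(t)$ is a bijection between the
paths $w$ from $z$ to $x$ and the paths $\gamma$ from $z$ to $\exp_xp$,
and $|\dot\gamma|=|\dot w+A_pw|$. Since
$d^2(z,\exp_xp)=\min_\gamma\int_0^1|\dot\gamma|^2dt$, the formula
follows. For a unit vector $e\in T_x$,
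\begin{equation}\label{second}
\partial_e^2Q_w=1-\int_0^1|A_ew|^2dt
=\int_0^1\big(1-(x\cdot w)^2-(e\cdot w)^2\big)\,dt.
\end{equation}
This is nonnegative because $x,e$ are orthonormal and $|w|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Take $y$ as the base point. By \eqref{cconvex},
\[
\phi(\exp_yq)+\tfrac12|q|^2=\sup_z\{g_z(q)-\psi(z)\},
\]
which is convex. On the ball $|q|\le\pi$, this function equals
$(\phi+c(\cdot,y))\circ\exp_y$. So each sublevel set of
$\phi+c(\cdot,y)$ is a continuous image of a convex set.
\end{proof}

\noindent\textsc{Remark.}
Loeper's description of the contact sets also follows, although we shall
not need it. The set of $p$ with $|p|\le\pi$ and $\exp_xp\in G_\phi(x)$
is cut out by the inequalities $g_z(p)\le\phi(z)-\phi(x)$, so it is
convex. If $-x\in G_\phi(x)$, it contains the sphere $|p|=\pi$ and is
the whole ball. It also contains every subgradient $p$ of $\phi$ at $x$.
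Indeed, for $y=\exp_xp$, Gauss's lemma shows that the convex function of
Theorem \ref{convex} has the subgradient $0$, hence a minimum, at the
initial velocity of the reversed geodesic from $y$ to $x$.

\section{Proof of Theorem \ref{main}}

\paragraph{Strategy of the proof}
We first show that $G_\phi(x)$ stays away from $-x$, and we deduce
Theorem \ref{As} from \eqref{second}. Points 1 and 2 then follow by
comparing the mass of a small ball with that of a tube in its image.
Point 3 follows from the maximum principle for $\Delta\phi$ and the
continuity method. Note that the hypothesis of point 1 holds in all
three cases.

\subsection{Distance to the cut locus}
This argument is due to Delano\"e and Loeper \cite{DL,L2}.

\begin{prop}\label{away}
Let $G_{\phi\#}\mu_0=\mu_1\ge m\Vol$. Suppose that $\sigma\in(0,1)$
satisfies $\mu_0(B_{4\sigma}(x))<\frac m2\Vol(\Sn)$ for all $x$. Then
$d(x,y)\le\pi-\sigma$ whenever $y\in G_\phi(x)$.
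\end{prop}

\begin{proof}
Write $d(x,y)=\pi-\epsilon$. Let $y'\in G_\phi(x')$ with
$b:=d(x,y')\le\pi/2$, and put $a=d(x,x')$. We have $d(x',y')\ge|a-b|$
and, passing through $-x$, $d(x',y)\le\pi-a+\epsilon$. So
\eqref{monotone} gives
\[
(\pi-\epsilon)^2+(a-b)^2\le(\pi-a+\epsilon)^2+b^2,
\]
that is, $a(\pi+\epsilon-b)\le2\pi\epsilon$. Hence
\begin{equation}\label{four}
d(x,x')\le4\epsilon.
\end{equation}
If $\epsilon<\sigma$, then \eqref{mass} applies with $E=B_{4\sigma}(x)$
and $F$ the hemisphere centered at $x$. This contradicts the choice of
$\sigma$.
\end{proof}

Under the hypothesis of point 1, such a $\sigma$ exists and depends only
on $n,m,f$.

\subsection{Positivity of the curvature: Proof of Theorem \ref{As}}
Let $r=|p|<\pi$ and $z_s=\exp_x(s\xi)$. For small $s$, let $\gamma_s$ be
the minimizing geodesic from $z_s$ to $\exp_xp$, and let
$w_s(t)=e^{-tA_p}\gamma_s(t)$. By Lemma \ref{frame}, the function
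$g_{z_s}-Q_{w_s}$ is nonnegative and vanishes at $p$. As $x,e,\xi$ are
orthonormal, \eqref{second} gives
\[
\partial_e^2g_{z_s}(p)\ge\partial_e^2Q_{w_s}
\ge\int_0^1(\xi\cdot w_s)^2dt.
\]
Now $e^{tA_p}$ realizes parallel transport along $\gamma_0$. Thus
$w_s=x+sJ+O(s^2)$, where $J$ is the Jacobi field with $J(0)=\xi$ and
$J(1)=0$, read in a parallel frame:
\[
J(t)=(1-t)\,\xi'+\frac{\sin((1-t)r)}{\sin r}\,\xi''.
\]
Here $\xi',\xi''$ are the components of $\xi$ parallel and orthogonal to
$p$; if $r=0$, then $J=(1-t)\xi$. The sine is concave on $[0,\pi]$, so
$\xi\cdot J(t)\ge1-t$. Dividing by $s^2$ and using \eqref{taylor}, we get
\[
\Sc_p(\xi,e)\ge2\int_0^1(1-t)^2dt=\frac23.
\]
This proves Theorem \ref{As}.\qed

\subsection{$C^1$ and $C^{1,\beta}$ regularity}\label{weak}
The comparison of a tube with a ball is Loeper's idea \cite{L1}; see also
\cite{KM1}. Let $K_x\subset U_x$ be the closed ball of those $p$ with
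$d(x,Y_x(p))\le\pi-\sigma/4$. Up to \eqref{modulus} and its proof, all
constants depend only on $n$ and $\sigma$.

\begin{lemma}\label{gain}
There are $\eta_0,\kappa,C_1>0$ with the following property. If
$s=d(x,z)\le\eta_0$, then $g_z$ is $C_1s$-Lipschitz on $K_x$, and
\[
g_z(p)\le\max\{g_z(p_0),g_z(p_1)\}-\kappa|p_1-p_0|^2s^2
\]
for all $p_0,p_1\in K_x$ and all $p$ in the middle third of $[p_0,p_1]$.
\end{lemma}

\begin{proof}
The Lipschitz bound follows from \eqref{taylor}. Write $z=\exp_x(s\xi)$
and $p_1-p_0=Le$, with $L\ge0$ and $|\xi|=|e|=1$. By Theorem \ref{As}
and compactness, there is $\tau>0$ such that $\Sc(\xi,e)\ge1/2$ on $K_x$
whenever $|\xi\cdot e|\le\tau$. Now use \eqref{taylor}, with $\eta_0$
small.

If $|\xi\cdot e|\le\tau$, then $\partial_e^2g_z\ge s^2/8$ on $K_x$, so
$g_z(p)$ lies at least $L^2s^2/72$ below the larger endpoint value. If
$|\xi\cdot e|>\tau$, then $|\partial_eg_z|\ge\tau s/2$ on $K_x$, so it
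lies at least $\tau Ls/6$ below that value. Since $Ls$ is bounded, the
lemma follows.
\end{proof}

We may assume $\eta_0\le\sigma/2$. Let $y_0\in G_\phi(x)$ and
$y_1\in G_\phi(x_1)$, with $h=d(x,x_1)\le\eta_0$. By Proposition
\ref{away}, $d(x,y_i)\le\pi-\sigma/2$. Hence $y_i=Y_x(p_i)$, where $p_i$
lies in $K_x$ at a definite distance from its boundary. Set
$L=|p_1-p_0|$. We claim that
\begin{equation}\label{modulus}
L\le C\Big(\frac h{\eta^2}+\Big(\frac{f(\eta)}m\Big)^{\frac1{2n-1}}\Big)
\qquad\text{for all }\eta\in(0,\eta_0].
\end{equation}
We may suppose that $\kappa L\eta^2>2C_1h$, as otherwise the claim is
clear.

The two contact conditions say that, for all $z$,
\[
\phi(z)-\phi(x)\ge g_z(p_0),\qquad
\phi(z)-\phi(x_1)\ge g_z(p_1)-g_{x_1}(p_1).
\]
Add the first inequality, taken at $z=x_1$, to the second. Since
$g_{x_1}$ is $C_1h$-Lipschitz, we find
\begin{equation}\label{two}
\phi(z)-\phi(x)\ge\max\{g_z(p_0),g_z(p_1)\}-C_1hL.
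\end{equation}
Let $N$ be the neighborhood of radius $\delta=\kappa L^2\eta/(2C_1)$ of
the middle third of $[p_0,p_1]$. It lies in $K_x$ if $\eta_0$ was chosen
small enough. For $p\in N$ and $d(x,z)=\eta$, Lemma \ref{gain} and
\eqref{two} give
\[
g_z(p)\le\max\{g_z(p_0),g_z(p_1)\}-\tfrac12\kappa L^2\eta^2
<\phi(z)-\phi(x).
\]
Thus, for $y\in Y_x(N)$, the set
$\{z:\phi(z)+c(z,y)\le\phi(x)+c(x,y)\}$ does not meet
$\partial B_\eta(x)$. It contains $x$ and is connected by Theorem
\ref{convex}, so it lies in $B_\eta(x)$. In particular, every minimum
point of $\phi+c(\cdot,y)$ lies in $B_\eta(x)$. By \eqref{mass},
\[
f(\eta)\,\eta^{n-1}\ge m\Vol(Y_x(N))\ge\frac mC\,L\,(L^2\eta)^{n-1},
\]
which proves \eqref{modulus}.

We have $d(y_0,y_1)\le CL$. Taking $h=0$ and $\eta\to0$ shows that
$G_\phi(x)$ is a single point $T(x)$. For small $h$, the choice
$\eta=h^{1/3}$ gives a modulus of continuity for $T$ that depends only on
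$n,m,f$. If $f(\eta)=C\eta^\alpha$, the choice
$\eta=h^{(2n-1)/(4n-2+\alpha)}$ gives $L=O(h^\beta)$. Finally, the
inequalities
\[
c(x,T(x))-c(z,T(x))\le\phi(z)-\phi(x)\le c(x,T(z))-c(z,T(z))
\]
show that $\phi$ is differentiable, with
$\nabla\phi(x)=-\nabla_xc(x,T(x))$. Since $c$ is smooth near
$\{d\le\pi-\sigma\}$, points 1 and 2 follow.\qed

\subsection{$C^2$ estimate and smooth solutions}\label{smooth}
Let $\rho_0,\rho_1$ be the densities. Call $u\in C^2(\Sn)$
\emph{admissible} if, at every point $x$,
\[
\nabla u(x)\in U_x\qquad\text{and}\qquad W:=\nabla^2u+H(\nabla u)>0.
\]
Put $T_u(x)=Y_x(\nabla u(x))$. Differentiating the identity
$\nabla u(x)+\nabla_xc(x,T_u(x))=0$ gives $DT_u=DY_x(\nabla u)\,W$.
Hence the equation $\rho_1(T_u)|\det DT_u|=\rho_0$ reads
\begin{equation}\label{ma}
\log\det W=b(x,\nabla u),\qquad
b(x,p)=\log\frac{\rho_0(x)}{\rho_1(Y_x(p))\,|\det DY_x(p)|}.
\end{equation}
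We shall construct a regular admissible solution and identify it with
$\phi$. The next lemma and the continuity method follow Delano\"e
\cite{D}.

\begin{lemma}\label{diffeo}
If $u$ is admissible, then $T_u$ is a diffeomorphism, $u$ is $c$-convex,
and $T_u(x)\in G_u(x)$ for all $x$.
\end{lemma}

\begin{proof}
The map $T_u$ is a local diffeomorphism, hence a covering. It is
homotopic to the identity through $Y_x(t\nabla u(x))$, so it has one
sheet. Given $y$, the minimum of $u+c(\cdot,y)$ is not attained at $-y$,
where $c(\cdot,y)$ decreases at rate $\pi$ in every direction. It is
therefore attained at a critical point, which must be $T_u^{-1}(y)$.
Thus $T_u(x)\in G_u(x)$ for all $x$, and \eqref{cconvex} holds for $u$
with $\psi(y)=-\min(u+c(\cdot,y))$.
\end{proof}

The following is a global form of the maximum principle argument of
\cite{GW,MTW}.

\begin{prop}\label{C2}
If the densities are smooth, every smooth admissible solution of
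\eqref{ma} satisfies $C^{-1}I\le W\le CI$, where $C$ depends only on $n$
and on bounds for $\|\log\rho_i\|_{C^2}$.
\end{prop}

\begin{proof}
By Lemma \ref{diffeo}, $G_{u\#}\mu_0=\mu_1$. Proposition \ref{away} then
confines $\nabla u(x)$ to a compact ball of $U_x$ of controlled radius.
There $H$ and $b$ are bounded, together with their first two derivatives.
In particular $C^{-1}\le\det W\le C$, which settles the case $n=1$. For
$n\ge2$ it suffices to bound $\Delta u$ from above.

We work at a maximum point of $\Delta u$. Let
$\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $W$, with
orthonormal eigenvectors $e_i$. We must bound $\lambda_1$, so we may
assume $\lambda_1\ge1$. The Ricci identities give
\begin{align*}
\Delta\nabla u&=\nabla\Delta u+(n-1)\nabla u=O(1),\\
\Delta\nabla^2u&=\nabla^2\Delta u+2n\nabla^2u-2(\Delta u)I
\le C\lambda_1I.
\end{align*}
Moreover, $\nabla_{e_k}\nabla u=\lambda_ke_k+O(1)$. By the chain rule,
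$\Delta[b(x,\nabla u)]\ge-C\lambda_1^2$. Being invariant under rotations,
$H$ commutes with parallel transport, so only derivatives in $p$ appear
when we differentiate $H(\nabla u)$. Using Theorem \ref{As}, we obtain
\[
(\Delta W)(e_i,e_i)
\le C\lambda_1-\sum_k\lambda_k^2\,\Sc_{\nabla u}(e_i,e_k)
\le C\lambda_1+C\lambda_i^2-\frac23\sum_{k\ne i}\lambda_k^2.
\]
Now apply $\Delta$ to \eqref{ma}. Since $\log\det$ is concave,
\[
-C\lambda_1^2\le\sum_i\frac{(\Delta W)(e_i,e_i)}{\lambda_i}
\le C\frac{\lambda_1}{\lambda_n}+C\lambda_1
-\frac23\frac{\lambda_1^2}{\lambda_n}.
\]
Hence $1\le C(\lambda_n+1/\lambda_1)$. So either $\lambda_1$ is bounded,
or $\lambda_n$ is bounded below. In the second case
$\lambda_1\le\lambda_n^{1-n}\det W$ is bounded as well.
\end{proof}

We now use the Evans--Krylov estimate \cite[Theorem 17.14]{GT}. It
concerns smooth solutions of a uniformly elliptic equation
$F(x,Du,D^2u)=0$ with $F$ concave in $D^2u$. For some $\theta>0$, it
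bounds their interior $C^{2,\theta}$ norm in terms of their $C^2$ norm,
the ellipticity constants, and the derivatives of $F$ up to order two.
By Proposition \ref{C2} it applies to \eqref{ma}, once $u$ is normalized
to have mean zero. Schauder estimates for the differentiated equation
bound $u$ in $C^{3,\theta}$. The coefficients are then Lipschitz, and a
second application gives
\begin{equation}\label{C3}
\|u\|_{C^{3,\alpha}}\le
C\big(n,\alpha,\|\log\rho_0\|_{C^2},\|\log\rho_1\|_{C^2}\big),
\qquad0<\alpha<1.
\end{equation}
Also by Schauder theory, admissible $C^{2,\alpha}$ solutions are smooth
when the densities are smooth.

\paragraph{Continuity method}
Suppose first that the densities are smooth. Let $b_t$ correspond to the
densities $(1-t)/\Vol(\Sn)+t\rho_i$, and consider the set of $t\in[0,1]$
for which \eqref{ma} has a smooth admissible solution. It contains $0$,
with $u=0$. It is closed by \eqref{C3}, since Propositions \ref{away} and
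\ref{C2} keep the limits admissible.

To see that it is open, consider the map
\[
(u,\lambda)\longmapsto\log\det W-b_t(x,\nabla u)-\lambda\in C^{0,\alpha},
\]
defined for $\lambda\in\R$ and admissible $u\in C^{2,\alpha}$ of mean
zero. Its differential is $(v,\ell)\mapsto\mathcal Lv-\ell$, where
$\mathcal L$ is elliptic with no term of order zero. This operator is
Fredholm of index zero. It is also injective: if $\mathcal Lv=\ell$, then
$\ell=0$ by evaluation at the extrema of $v$, and $v=0$ by the strong
maximum principle. For nearby $t$, the implicit function theorem thus
solves \eqref{ma} up to an additive constant $\lambda$. Since $T_u$ is a
diffeomorphism and both densities have mass one, integrating the Jacobian
equation gives $e^\lambda=1$. So the set is open, and it contains $t=1$.

If the densities are only $C^{1,1}$, smooth them by averaging over
rotations close to the identity. The estimates above are uniform, so a
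subsequence of the solutions converges to an admissible solution
$u\in\bigcap_{\alpha<1}C^{3,\alpha}$.

It remains to compare $u$ with $\phi$. By point 1, $\phi\in C^1$ and
$G_\phi(x)=\{T(x)\}$. The function
\[
D_\phi(x,y)=\phi(x)+c(x,y)-\min(\phi+c(\cdot,y))
\]
is nonnegative and vanishes exactly when $y\in G_\phi(x)$. Define $D_u$
in the same way. The difference $D_\phi-D_u$ is a function of $x$ plus a
function of $y$, so it has the same $\mu_0$-integral along the graphs of
$T_u$ and $T$. This means that
\[
\int D_\phi(x,T_u(x))\,d\mu_0=-\int D_u(x,T(x))\,d\mu_0.
\]
Both sides must vanish. Hence $T_u=T$, so $\nabla u=\nabla\phi$ and
$\phi-u$ is constant. This proves point 3, and with it Theorem
\ref{main}.\qed

\section{Proof of Theorem \ref{antenna}}

After changing $y$ to $-y$, doubling the cost and the potential, and
adding a constant, we may take
\[
c(x,y)=-\log(1+x\cdot y)=\log2-2\log|x+y|.
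\]
In \eqref{cconvex}, finiteness of $\phi$ at two antipodal points bounds
$\psi$ from below. Hence $e^{\phi(x)}=\sup_ye^{-\psi(y)}(1+x\cdot y)$ is
Lipschitz and positive, and the contact sets are again nonempty by
compactness. Here $U_x=T_x$, and $Y_x$ is the inverse stereographic
projection
\[
Y_x(p)=\frac{(1-|p|^2)x+2p}{1+|p|^2}.
\]
Substituting this in the definition of $g_z$ gives
\begin{equation}\label{quadric}
e^{g_z(p)}=\frac{1+x\cdot z}2+z\cdot p+\frac{1-x\cdot z}2\,|p|^2.
\end{equation}
This convex quadratic polynomial takes the place of Lemma \ref{frame}.
We check the three facts on which Sections \ref{weak} and \ref{smooth}
rest.

\emph{Connected sublevel sets.} With base point $y$, the function
\[
e^{\phi+c(\cdot,y)}\circ Y_y=\sup_ze^{-\psi(z)}e^{g_z}
\]
is convex. The sublevel sets of $\phi+c(\cdot,y)$ do not contain $-y$,
so they are images of convex sets under $Y_y$.

\emph{Positive curvature.} Let $z=x\cos s+\xi\sin s$, with $\xi,e\in T_x$
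orthonormal. The right side of \eqref{quadric} is $1+O(s)$. Its first
derivative along $e$ is $O(s^2)$, and its second is $1-\cos s$. Thus
$\partial_e^2g_z=s^2/2+O(s^3)$, and $\Sc_p(\xi,e)=1$ by \eqref{taylor}.

\emph{Distance to the antipode.} In the proof of Proposition \ref{away},
inequality \eqref{monotone} now reads
\[
|x'+y|\,|x+y'|\le|x+y|\,|x'+y'|.
\]
Since $|x+y|\le\epsilon$ and $|x+y'|\ge\sqrt2$, we get
$|x'+y|\le\sqrt2\,\epsilon$. Therefore
$d(x,x')\le\frac\pi2(1+\sqrt2)\epsilon\le4\epsilon$. This is
\eqref{four}, so Proposition \ref{away} holds.

Sections \ref{weak} and \ref{smooth} now apply as written, except that
in Lemma \ref{diffeo} the point $-y$ is excluded because
$c(-y,y)=+\infty$.\qed

\begin{thebibliography}{99}\small

\bibitem{BLMR} S. Brendle, F. L\'eger, R. J. McCann and C. Rankin.
A geometric approach to apriori estimates for optimal transport maps.
arXiv:2311.10208.

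\bibitem{D} Ph. Delano\"e. Gradient rearrangement for diffeomorphisms of
a compact manifold. \emph{Differential Geom. Appl.} 20 (2004), 145--165.

\bibitem{DL} Ph. Delano\"e and G. Loeper. Gradient estimates for
potentials of invertible gradient-mappings on the sphere.
\emph{Calc. Var. PDE} 26 (2006), 297--311.

\bibitem{DR} Ph. Delano\"e and F. Rouvi\`ere. Positively curved
Riemannian locally symmetric spaces are positively squared distance
curved. \emph{Canad. J. Math.} 65 (2013), 757--767.

\bibitem{FKM} A. Figalli, Y.-H. Kim and R. J. McCann. Continuity and
injectivity of optimal maps for non-negatively cross-curved costs.
arXiv:0911.3952.

\bibitem{FR} A. Figalli and L. Rifford. Continuity of optimal transport
maps and convexity of injectivity domains on small deformations of
$\mathbb S^2$. \emph{Comm. Pure Appl. Math.} 62 (2009), 1670--1706.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial
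Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{GO} T. Glimm and V. Oliker. Optical design of single reflector
systems and the Monge--Kantorovich mass transfer problem.
\emph{J. Math. Sci.} 117 (2003), 4096--4108.

\bibitem{GW} P. Guan and X.-J. Wang. On a Monge--Amp\`ere equation
arising in geometric optics. \emph{J. Differential Geom.} 48 (1998),
205--223.

\bibitem{KM1} Y.-H. Kim and R. J. McCann. Continuity, curvature, and the
general covariance of optimal transportation. \emph{J. Eur. Math. Soc.}
12 (2010), 1009--1040; version with appendices, arXiv:0712.3077.

\bibitem{KM2} Y.-H. Kim and R. J. McCann. Towards the smoothness of
optimal maps on Riemannian submersions and Riemannian products (of round
spheres in particular). \emph{J. Reine Angew. Math.} 664 (2012), 1--27.

\bibitem{Liu} J. Liu. H\"older regularity of optimal mappings in optimal
transportation. \emph{Calc. Var. PDE} 34 (2009), 435--451.

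\bibitem{L1} G. Loeper. On the regularity of solutions of optimal
transportation problems. \emph{Acta Math.} 202 (2009), 241--283.

\bibitem{L2} G. Loeper. Regularity of optimal maps on the sphere: the
quadratic cost and the reflector antenna. \emph{Arch. Ration. Mech.
Anal.} 199 (2011), 269--289; arXiv:1301.6229.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang. Regularity of
potential functions of the optimal transportation problem.
\emph{Arch. Ration. Mech. Anal.} 177 (2005), 151--183.

\bibitem{Mc} R. J. McCann. Polar factorization of maps on Riemannian
manifolds. \emph{Geom. Funct. Anal.} 11 (2001), 589--608.

\bibitem{vN} G. T. von Nessi. On the regularity of optimal transportation
potentials on round spheres. arXiv:0901.2700.

\bibitem{O1} OpenAI. Global support and convex injectivity domains under
weak MTW. Preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI. Uniform bi-H\"older transport from weak MTW.
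Preprint, September 2026, github.com/openai/math.

\bibitem{W} X.-J. Wang. On the design of a reflector antenna II.
\emph{Calc. Var. PDE} 20 (2004), 329--341.

\end{thebibliography}
\end{document}
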